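\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\disc}{disc}

\begin{document}
\title{A short proof of the spectral bound on hypergraph discrepancy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider a $t$-regular hypergraph with $n$ vertices and $m$ edges, and let $\lambda$ be the norm of its incidence matrix on the vectors of sum zero. Potukuchi proved that a coloring of discrepancy $O(\sqrt t+\lambda)$ exists and can be found in polynomial time. We give a short, self-contained proof of both statements. It uses no partial coloring lemma and no probability: the tools are a dimension count, Bessel's inequality and Taylor's theorem in one variable. The coloring is found by a deterministic walk of at most $2n$ steps, in time $O(n^3(m+n))$.
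\end{abstract}

\section{Introduction}

The purpose of this paper is to give a simple proof of Potukuchi's spectral bound on the discrepancy of regular hypergraphs~\cite{Pot20}, including its algorithmic part. We begin with the definitions.

Let $\mathcal H=(V,E)$ be a hypergraph with $n\ge2$ vertices and $m$ edges. For $x\in\R^V$ and $e\in E$, write $x(e):=\sum_{v\in e}x_v$. The \emph{discrepancy} of $\mathcal H$ is
\[
\disc(\mathcal H):=\min_{\chi\in\{\pm1\}^V}\ \max_{e\in E}|\chi(e)|.
\]
The hypergraph is \emph{$t$-regular} if all its vertices have degree $t\ge1$. Its incidence matrix $M$ is given by $(Mx)_e=x(e)$. We write $\|\cdot\|$ for the Euclidean norm, $\one_S$ for the indicator vector of $S\subseteq V$, and $\one$ for $\one_V$.

\begin{theorem}\label{thm:main}
Let $\mathcal H$ be $t$-regular, and put $\lambda:=\max_{z\perp\one,\,\|z\|=1}\|Mz\|$. Then
\[
\disc(\mathcal H)\le 90\sqrt t+8\lambda+5=O(\sqrt t+\lambda).
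\]
Given only $\mathcal H$, a deterministic algorithm finds such a coloring in time $O(n^3(m+n))$.
\end{theorem}

This is Theorem~1.1 of~\cite{Pot20}, where the constants are unspecified and the running time is $\tilde O(\max\{n,m\}^7)$. As is customary for these algorithms, time counts arithmetic operations on real numbers, including comparisons and square roots.

\subsection{Background}

Beck and Fiala~\cite{BF81} showed that maximum degree $t$ forces discrepancy at most $2t-1$, and conjectured the bound $O(\sqrt t)$. Guo, Fang and Lu~\cite{GFL26a} recently proved this conjecture, along with the more general Koml\'os conjecture. Karingula and Lovett~\cite{KL26} then gave an elementary proof (see also~\cite{Hol26}), which constructs a nearly translation invariant distribution, lifts it to spaces of growing dimension, and pulls it back. These arguments give the inequality $\disc(\mathcal H)=O(\sqrt t)$, with no $\lambda$, but they do not supply the efficient algorithm that Theorem~\ref{thm:main} asks for.

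A polynomial time algorithm achieving $O(\sqrt t)$ was found by a different method in~\cite{GFL26b}, made faster in~\cite{Li26,AC26}, and simplified by Bansal~\cite{Ban26}. It controls the top eigenvalue of a weighted Gram matrix along a walk in the cube. The simplified analysis uses the Perron--Frobenius theorem, second order eigenvalue perturbation, two eigenvalue counts and It\^o's formula, after which the walk still has to be discretized. So stronger bounds than Theorem~\ref{thm:main} are now known, and what we contribute is the proof.

\subsection{Discrepancy in random settings}

The spectral bound was motivated by the model of Ezra and Lovett~\cite{EL19}, also studied by Bansal and Meka~\cite{BM19}, in which each vertex independently joins $t$ random edges. For $m\ge n$ and $t=o(\sqrt m)$, Potukuchi~\cite{Pot20} shows that $\lambda=O(\sqrt t)$ with high probability, so Theorem~\ref{thm:main} gives discrepancy $O(\sqrt t)$ there. That estimate of $\lambda$ is a separate result and is not used below.

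\subsection{The barrier approach}

The proof in~\cite{Pot20} colors half of the remaining vertices in each of $O(\log n)$ rounds. Each round calls the partial coloring theorem of Lovett and Meka~\cite{LM15}, itself proved by analyzing a Gaussian random walk. The edges are sorted into dyadic size classes and receive an allowance in each round, and the allowances are summed at the end.

An alternative is to steer a walk in $[-1,1]^V$ by a potential function. Levy, Ramadas and Rothvoss~\cite{LRR17} did this with exponential weights. Pesenti and Vladu~\cite{PV23} used a regularized maximum, and treated pseudorandom instances among others. The work closest to ours is that of Bansal, Laddha and Vempala~\cite{BLV22}, who recover Potukuchi's bound with a barrier potential of the kind familiar from~\cite{BSS12}. Their framework has a moving barrier, a remaining-variance term in each slack, a subspace found by counting eigenvalues, and inverse polynomial steps whose accumulated errors must be estimated.

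Several of our ingredients come from these papers. Holding a few edges fixed, and abandoning an edge once little of it is uncolored, goes back to~\cite{BF81}. Measuring progress by $\|x\|^2$ is as in~\cite{LM15,LRR17}. From~\cite{BLV22} we take inverse powers of the slacks, the blocking of edges with small slack, and the choice of a direction from an orthonormal basis. The way $\lambda$ enters is Potukuchi's: Lemma~\ref{lem:crowded} is a variant of his pseudorandomness lemma, and we include its proof.

The ingredient that we believe to be new is the truncated potential~\eqref{eq:safe}, with its clock $T$. It treats all edge sizes by one formula, keeps the barrier fixed, and does not increase even under steps of length one. As a result there are no rounds, size classes, variance terms, eigenvalue counts or accumulated errors.

\subsection{Proof sketch}

We walk from the center of the cube towards a corner, keeping $|x(e)|<90\sqrt t$. A clock $T$, comparable to the number $k$ of uncolored vertices, drops by at least $1$ in each step. Each edge has a weight $w_e$, which starts proportional to $|e|$ and blows up at the barrier. The potential is $\sum_e\min\{w_e,Tw_e^2\}$.

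While the potential is small, few edges have $w_e\ge1/T$, so we can hold them fixed. We also hold fixed the edges with more than twice their share of the uncolored vertices. There are few of these too, once we abandon edges with only $O(\lambda)$ uncolored vertices. This leaves $\Omega(k)$ orthogonal directions. Along one of them, a step multiplies $\sum w_e^2$ over the other edges by at most $1+1/T$. The same step multiplies $T$ by at most $1-1/T$, so the potential does not grow.

\section{Proof of Theorem~\ref{thm:main}}

\subsection{Preliminaries and notation}

Given $S\subseteq V$ of size $k$, call an edge $e$ \emph{crowded} if $|e\cap S|>2k|e|/n$.

\begin{lemma}\label{lem:crowded}
At most $k/4$ crowded edges satisfy $|e\cap S|>4\lambda$.
\end{lemma}

\begin{proof}
The vector $z=\one_S-\frac kn\one$ is orthogonal to $\one$, and $\|z\|^2\le k$, so $\sum_e z(e)^2\le\lambda^2k$. Each edge in question has $z(e)=|e\cap S|-k|e|/n>|e\cap S|/2>2\lambda$.
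\end{proof}

We also need one estimate from calculus.

\begin{claim}\label{claim:taylor}
If $s=1-y^2>0$ and $|r|\le1/20$, then $s':=1-(y+rs)^2$ is positive and
\[
(s/s')^4\le1+8yr+80r^2.
\]
\end{claim}

\begin{proof}
For $\xi$ between $y$ and $y+rs$ we have $1-\xi^2\ge s(1-2|r|-r^2)\ge0.895\,s$, so $s'>0$. Since $0.895^6>1/2$, the function $f(\xi)=(1-\xi^2)^{-4}$ satisfies
\[
f''(\xi)=(8+72\xi^2)(1-\xi^2)^{-6}\le160s^{-6}
\]
there. Now apply Taylor's theorem, with $f(y)=s^{-4}$ and $f'(y)=8ys^{-5}$.
\end{proof}

Put $D:=90\sqrt t$. For $x\in[-1,1]^V$, let $S:=\{v:|x_v|<1\}$ be the set of \emph{uncolored} vertices and let $k:=|S|$. From now on, `crowded' refers to this set. Define the \emph{clock}, the \emph{slacks} and the \emph{weights} by
\[
T:=k+n-\|x\|^2,\qquad s_e:=1-\frac{x(e)^2}{D^2},\qquad w_e:=\frac{|e|}{8nt\,s_e^2}.
\]
Since $n-\|x\|^2=\sum_{v\in S}(1-x_v^2)$, we have $k\le T\le2k$. We say that $x$ is \emph{safe} for a set of edges $A$ if $s_e>0$ for all $e\in A$ and
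\begin{equation}\label{eq:safe}
\sum_{e\in A}\min\{w_e,\,Tw_e^2\}\le\frac18.
\end{equation}
Primed letters denote the same quantities at another point $x'$.

\subsection{Coloring using Lemma~\ref{lem:crowded}}

The next lemma describes one step of the walk.

\begin{lemma}\label{lem:step}
Suppose that $x$ is safe for $A$, that $k\ge6$, and that at most $k/4$ edges of $A$ are crowded. Then there is an $x'\in[-1,1]^V$ that is safe for $A$, agrees with $x$ outside $S$, and has $T'\le T-1$.
\end{lemma}

\begin{proof}
Call $e\in A$ \emph{heavy} if $w_e\ge1/T$. A heavy edge contributes at least $1/T$ to~\eqref{eq:safe}, so there are at most $T/8\le k/4$ of them. Let $F$ consist of the edges of $A$ that are neither heavy nor crowded, and let $u_1,\dots,u_d$ be an orthonormal basis of
\[
\{u\in\R^V:\ \operatorname{supp}(u)\subseteq S,\quad u\perp x,\quad u(e)=0\text{ for all }e\in A\setminus F\}.
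\]
Counting constraints gives $d\ge k/2-1\ge k/3\ge T/6$.

\emph{The direction.} For $e\in F$, Bessel's inequality applied to $\one_{e\cap S}$ gives
\begin{equation}\label{eq:bessel}
\sum_{j=1}^d\Big(\frac{u_j(e)}{Ds_e}\Big)^2\le\frac{|e\cap S|}{D^2s_e^2}\le\frac{2k|e|}{nD^2s_e^2}=\frac{16}{8100}\,kw_e\le\frac1{500}.
\end{equation}
The second inequality holds because $e$ is not crowded, and the last because $e$ is not heavy. Multiply~\eqref{eq:bessel} by $w_e^2$, sum over $F$, and average over $j$. We find a basis vector $u$ for which the numbers $r_e:=u(e)/(Ds_e)$ satisfy
\begin{equation}\label{eq:average}
\sum_{e\in F}w_e^2r_e^2\le\frac1{500d}\sum_{e\in F}w_e^2\le\frac1{80T}\sum_{e\in F}w_e^2.
\end{equation}
Replacing $u$ by $-u$ if necessary, we also have
\begin{equation}\label{eq:sign}
\sum_{e\in F}w_e^2\,x(e)\,r_e\le0.
\end{equation}

\emph{The step.} Let $x':=x+\delta u$, where $\delta\in[0,1]$ is as large as possible subject to $x'\in[-1,1]^V$. Then $\|x'\|^2=\|x\|^2+\delta^2$ and $k'\le k$, and either $\delta=1$ or $k'\le k-1$. In both cases $T'\le T-1$.

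\emph{Safety.} An edge of $A\setminus F$ keeps its slack and its weight, so its term in~\eqref{eq:safe} does not grow. For $e\in F$ we have $|r_e|\le1/20$ by~\eqref{eq:bessel}. So Claim~\ref{claim:taylor}, with $y=x(e)/D$ and $r=\delta r_e$, gives $s'_e>0$ and
\[
(w'_e)^2\le w_e^2\Big(1+\frac{8\delta}{D}\,x(e)\,r_e+80r_e^2\Big).
\]
Summing over $F$ and using~\eqref{eq:average} and~\eqref{eq:sign}, we get
\[
\sum_{e\in F}T'(w'_e)^2\le(T-1)\Big(1+\frac1T\Big)\sum_{e\in F}w_e^2\le\sum_{e\in F}Tw_e^2.
\]
The left side is at least the contribution of $F$ to~\eqref{eq:safe} at $x'$. The right side equals its contribution at $x$, because no edge of $F$ is heavy. Hence $x'$ is safe for $A$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Start with $x=0$ and $A=E$. Since $\sum_e|e|=nt$, the weights sum to $1/8$, so $x$ is safe for $A$. While $k\ge6$, repeat the following.
\begin{enumerate}
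\item If $A$ has more than $k/4$ crowded edges, keep the $\lfloor k/4\rfloor$ of them with the largest $|e\cap S|$, and remove the other crowded edges from $A$.
\item Replace $x$ by the point $x'$ of Lemma~\ref{lem:step}.
\end{enumerate}
Removing edges preserves safety, so Lemma~\ref{lem:step} always applies. The clock starts at $2n$ and is never negative, so the loop ends within $2n$ iterations. Round each of the at most five uncolored coordinates to a nearest sign, and call the result $\chi$.

An edge that is still in $A$ has $|x(e)|<D$ before the rounding, so $|\chi(e)|\le D+5$. Now let $e$ be a removed edge. At the time of its removal we had $|x(e)|<D$. We also had $|e\cap S|\le4\lambda$, since otherwise $e$ and the $\lfloor k/4\rfloor$ crowded edges that were kept would contradict Lemma~\ref{lem:crowded}. After that time only the coordinates in $S$ change, each by at most $2$ overall. Therefore $|\chi(e)|\le D+8\lambda$.

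In each iteration, Gaussian elimination and Gram--Schmidt produce $u_1,\dots,u_d$ in time $O(n^3)$, the numbers $u_j(e)$ take time $O(mn^2)$, and everything else takes time $O(mn)$. The total is $O(n^3(m+n))$. Note that the algorithm never computes $\lambda$.
\end{proof}

\section{Conclusion}

The spectral bound and its algorithm both follow from the single invariant~\eqref{eq:safe}. Each hypothesis was used once. Regularity entered only through $\sum_e|e|=nt$, so Theorem~\ref{thm:main} holds for every hypergraph of \emph{average} degree $t$. The parameter $\lambda$ entered only through Lemma~\ref{lem:crowded}, so it can be replaced by any nonnegative number for which that lemma holds for all $S$.

That lemma is also what allows one clock to serve all the edges. In a general hypergraph the uncolored vertices may concentrate in many edges at once, and our argument does not give the Beck--Fiala bound. It would be interesting to know whether a potential as simple as~\eqref{eq:safe} can replace the top eigenvalue in the algorithms of~\cite{GFL26b,Ban26}.

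\end{document}
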